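\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\mfH}{\mathfrak{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dG}{\mathrm{d}\Gamma}
\allowdisplaybreaks

\title[Sharp Hilbert--Schmidt bound for fermionic density matrices]{The sharp Hilbert--Schmidt bound for fermionic reduced density matrices of all orders at large particle number}
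\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is a universal $N_0$ such that, for $N\ge N_0$ and every $1\le k\le N-1$, the $k$-particle reduced density matrix of an $N$-fermion state has Hilbert--Schmidt norm at most $\binom Nk^{1/2}$, with equality only for Slater determinants. This settles the conjecture of Carlen--Lieb--Reuvers and Reuvers for all but finitely many pairs $(N,k)$, in every dimension. For all $N$ and $k$ the bound holds up to a universal factor. These results sharpen Visconti's estimate $C_kN^{k/2}$. For $N\ge N_0$ they give the optimal lower bound on the von Neumann and $2$-R\'enyi entropies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mfH$ be a separable Hilbert space and let $\Psi\in\mfH^{\wedge N}$ be a normalised state of $N$ fermions. Its $k$-particle reduced density matrix is
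\[
\Gamma^{(k)}=\binom Nk\Tr_{k+1\to N}|\Psi\rangle\langle\Psi|.
\]
For a Slater determinant this is a projection of rank $\binom Nk$. Other states can have large eigenvalues. Yang \cite{Yang62,Yang63} and Bell \cite{Bell} showed that $\|\Gamma^{(k)}\|_{\mathrm{op}}\le C_kN^{\lfloor k/2\rfloor}$, and pairing states reach this order. Even so, Carlen--Lieb--Reuvers \cite{CLR} (for $k=2$) and Reuvers \cite{Reu18} (for all $k$) conjectured that
\begin{equation}\label{eq:conj}
\|\Gamma^{(k)}\|_{\HS}^2\le\binom Nk .
\end{equation}
For $k=1$ this follows from the Pauli principle. Christiansen \cite{Chr} obtained $\|\Gamma^{(2)}\|_\HS\le\sqrt5N/2$, and Visconti \cite{Vis} obtained $\|\Gamma^{(k)}\|_\HS\le C_kN^{k/2}$ with an unspecified $C_k$. More recently, Reuvers \cite{Reu26}, building on an argument of Parekh \cite{Par}, proved a de Finetti theorem which determines the largest possible eigenvalue of $\Gamma^{(k)}$ to leading order for fixed $k$ and $N\to\infty$.

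We prove \eqref{eq:conj} for large $N$, with no restriction on $k$.

\begin{theorem}\label{th:main}
There are universal constants $N_0$ and $C$ such that the following holds for every $\mfH$, every normalised $\Psi\in\mfH^{\wedge N}$ and every $1\le k\le N-1$.
\begin{enumerate}
\item If $N\ge N_0$, then $\|\Gamma^{(k)}\|_\HS^2\le\binom Nk$, with equality if and only if $\Psi$ is a Slater determinant.
\item For every $N$, we have $\|\Gamma^{(k)}\|_\HS^2\le C\binom Nk$.
\end{enumerate}
\end{theorem}

In particular, one may take $C_k=\sqrt{C/k!}$ in the estimate of \cite{Vis}. Since $N_0$ does not depend on $k$, the theorem covers the balanced cut $k=N/2$. There the square of the largest eigenvalue for a pairing state, which approaches $\binom{N/2}{k/2}^2$ in high dimension when $k$ is even, is already within a factor of order $\sqrt N$ of the exponentially large bound. We do not prove \eqref{eq:conj} for the finitely many pairs with $N<N_0$. The proof uses compactness and gives no numerical value for $N_0$.

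For the trace normalised matrix $\gamma^{(k)}=\binom Nk^{-1}\Gamma^{(k)}$, consider the entropies $S(\gamma)=-\Tr\gamma\log\gamma$ and $S_2(\gamma)=-\log\Tr\gamma^2$.

\begin{corollary}
Let $1\le k\le N-1$. If $N\ge N_0$, then
\[
S(\gamma^{(k)})\ge S_2(\gamma^{(k)})\ge\log\binom Nk,
\]
and either entropy equals $\log\binom Nk$ only for Slater determinants. For every $N$, both entropies are at least $\log\binom Nk-\log C$.
\end{corollary}

\begin{proof}
Jensen's inequality gives $S\ge S_2$. Now apply Theorem~\ref{th:main}.
\end{proof}

Several of our tools come from earlier work. Bounding an odd operator by its anticommutator with its adjoint is Bell's idea \cite{Bell}, brought to the Hilbert--Schmidt problem in \cite{Chr}. Writing purities as expectations in two copies of the state, on which $SU(2)$ acts, is standard; see for instance \cite{BDLCG,SCH}. Lemma~\ref{lem:reg} is a weak regularity lemma in the manner of \cite{FK}. Lemma~\ref{lem:limit} is a qualitative Hilbert--Schmidt relative of the de Finetti theorems of \cite{Par,Reu26}, whose results we do not use.

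\section{Notation and preliminaries}

The letters $C,c$ denote positive universal constants that may change from line to line. Until Section~\ref{sec:end} we take $\mfH$ finite-dimensional; no constant depends on its dimension. We write
\[
b_k=b_k(\Psi)=\binom Nk^{-1}\|\Gamma^{(k)}\|_\HS^2 .
\]
The Schmidt decomposition gives $b_k=b_{N-k}$. The lemmas of this section are proved in Appendix~\ref{app}.

\subsection{Fock space and copies}

Let $\cF(V)$ be the fermionic Fock space over $V$, with number operator $\cN$. An orthonormal basis $(e_i)$ of $V$ gives annihilation operators $c_i$ and Slater determinants $e_I$. We let $c_I^*$ be left exterior multiplication by $e_I$, and $c_I$ its adjoint. For a linear map $g$ we put $\Lambda(g)=\bigoplus_ng^{\wedge n}$. For $\psi_i\in\cF(V_i)$ we write $\psi_1\otimes\psi_2$ for $\psi_1\wedge\psi_2\in\cF(V_1\oplus V_2)$.

For an operator $g=(g_{ab})$ on $V_1\oplus V_2$, define
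\[
\Phi_g(\psi_1,\psi_2;\psi_3,\psi_4)=\langle\psi_3\otimes\psi_4,\Lambda(g)\,\psi_1\otimes\psi_2\rangle .
\]
Here $\psi_1,\psi_3$ always have the same definite parity, and so do $\psi_2,\psi_4$. For $\psi,\psi'$ of the same parity and an operator $K$ on $V$, set
\[
D_K(\psi,\psi')=\sum_{I,J}\langle c_J\psi',\Lambda(K)c_I\psi\rangle\,|e_I\rangle\langle e_J| .
\]
Thus $D_1(\Psi,\Psi)=\bigoplus_k\Gamma^{(k)}$. If $K$ is a contraction, put $\Delta=(1-K^*K)^{1/2}$, $\Delta_*=(1-KK^*)^{1/2}$ and
\[
E_K(\psi,\psi')=\Lambda(\Delta^{1/2})D_K(\psi,\psi')\Lambda(\Delta_*^{1/2}),\qquad
J(K)=\begin{pmatrix}K&-\Delta_*\\ \Delta&K^*\end{pmatrix}.
\]
The operator $J(K)$ is the Halmos unitary dilation of $K$.

\begin{lemma}\label{lem:trace}
We have
\begin{gather}
\Phi_g(\psi_1,\psi_2;\psi_3,\psi_4)=\Tr\big[\Lambda(g_{21})D_{g_{11}}(\psi_1,\psi_3)\Lambda(-g_{12})D_{g_{22}}(\psi_2,\psi_4)\big],\label{eq:trace}\\
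\|E_K(\psi,\psi')\|_\HS^2=\Phi_{J(K)}(\psi,\psi';\psi',\psi)\le\|\psi\|^2\|\psi'\|^2.\label{eq:E}
\end{gather}
If $g$ is unitary, then
\begin{equation}\label{eq:CS}
|\Phi_g(\psi_1,\psi_2;\psi_3,\psi_4)|\le\|E_{g_{11}}(\psi_1,\psi_3)\|_\HS\,\|E_{g_{22}}(\psi_2,\psi_4)\|_\HS .
\end{equation}
\end{lemma}

Scalar $n\times n$ matrices act on $\mfH^{\oplus n}$. Let $0<t<1$, $\alpha=\sqrt{1-t}$ and $\beta=\sqrt t$. A $2\times2$ matrix is \emph{of type $t$} if its diagonal entries have modulus $\alpha$ and its other entries have modulus $\beta$. For such a matrix, \eqref{eq:trace} reads
\begin{equation}\label{eq:type}
\Phi_g=\Tr\big[\Lambda(g_{21}/\beta)E_{g_{11}}(\psi_1,\psi_3)\Lambda(-g_{12}/\beta)E_{g_{22}}(\psi_2,\psi_4)\big].
\end{equation}
So \eqref{eq:CS} also holds for all matrices of type $t$, unitary or not.

Fix a normalised $\Psi\in\mfH^{\wedge N}$. For an $n\times n$ matrix $g$ and an $n\times n$ contraction $K$, write
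\[
\langle g\rangle=\langle\Psi^{\otimes n},\Lambda(g)\Psi^{\otimes n}\rangle,\qquad \nu(K)=\|E_K(\Psi^{\otimes n},\Psi^{\otimes n})\|_\HS .
\]
Since the copies can be permuted, Lemma~\ref{lem:trace} gives
\begin{equation}\label{eq:corner}
\nu(K)^2=\langle J(K)\rangle\le1,\qquad |\langle g\rangle|\le\nu(K)\quad\text{if $K$ is a principal submatrix of a unitary $g$.}
\end{equation}
With $O_t=\left(\begin{smallmatrix}\alpha&-\beta\\ \beta&\alpha\end{smallmatrix}\right)$, we obtain the generating function
\begin{equation}\label{eq:F}
F_\Psi(t):=\sum_{k=0}^N\binom Nkt^k(1-t)^{N-k}b_k=\nu(\alpha)^2=\langle O_t\rangle\le1 .
\end{equation}

\subsection{Spin decomposition}

The vector $\Psi\otimes\Psi$ has weight zero for the action of $SU(2)$. The squared norms of its isotypic components define a random spin $j\in\{0,\dots,N\}$, and we put $y=j(j+1)/N$. The zero-weight matrix coefficient in spin $j$ is the Legendre polynomial $P_j$. Hence
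\begin{equation}\label{eq:spin}
F_\Psi(t)=\E\,P_j(1-2t),\qquad P_j(1-2t)=\sum_r\binom jr\binom{j+r}r(-t)^r .
\end{equation}
Comparing coefficients in the Bernstein basis of \eqref{eq:F}, we get
\begin{equation}\label{eq:hahn}
b_k=\E\,Q_j(k),\qquad Q_j(k)=\sum_{r=0}^k(-1)^r\binom jr\binom{j+r}r\binom kr\binom Nr^{-1}.
\end{equation}
In particular $\E y=1-b_1\le1$.

\begin{lemma}\label{lem:hahn}
For $0<t\le1/2$, $1\le k\le N/2$ and $0\le j\le N$,
\[
P_j(1-2t)\ge1-Nty,\qquad |P_j(1-2t)|\le\min\{1,C(Nty)^{-1/4}\},\qquad Q_j(k)\le1-y+Cy^2e^{Cy}.
\]
\end{lemma}

\subsection{Normal-ordered polynomials}

A \emph{polynomial of degree $n$} is an operator $Y=\sum_{|I|+|J|=n}Y_{IJ}c_I^*c_J$. We put $|Y|^2=\sum|Y_{IJ}|^2$. Normal ordering identifies polynomials with elements of the exterior algebra on the orthonormal generators $c_i,c_i^*$, and $Y\wedge Z$ denotes the normal-ordered product. For a set $A$ of generators, $\partial_A$ is the corresponding left derivative and $\bar A$ is the set of adjoints. Then
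\begin{equation}\label{eq:der}
\sum_{|A|=r}|\partial_AY|^2=\binom nr|Y|^2 .
\end{equation}
For quadratic $X$ we let $\partial_X$ be the adjoint of $Z\mapsto X\wedge Z$. Wick's theorem states that
\begin{equation}\label{eq:wick}
YZ=Y\wedge Z+\sum_{A}\pm\,\partial_AY\wedge\partial_{\bar A}Z,
\end{equation}
where $A$ runs over the nonempty sets of annihilation operators.

\begin{lemma}\label{lem:comm}
If $Y,Z$ have degrees $n,n'$, then
\[
YZ-(-1)^{nn'}ZY=\sum_{A\neq\emptyset}\pm(\partial_AY)(\partial_{\bar A}Z).
\]
If $n,n'\le l\le\lambda^2$, then $\sum_{A\ne\emptyset}\lambda^{-2|A|}|\partial_AY||\partial_{\bar A}Z|\le2l\lambda^{-2}|Y||Z|$.
\end{lemma}

\begin{lemma}\label{lem:exp}
If $Z_1,Z_2,Z_3$ are quadratic, $|Z_i|\le4$ and $\sum_i(Z_i+Z_i^*)=0$, then $\|e^{Z_1}e^{Z_2}e^{Z_3}\|\le C$.
\end{lemma}

A \emph{column} is a family $\bY=(Y_A)_{|A|=2}$ of polynomials of equal degree. Given an integer $R\ge100$, we call it \emph{flat} if its Gram matrix $\sigma$ satisfies $\Tr\sigma\le1$ and $\|\sigma\|\le1/R$. A polynomial $Y$ of degree $n$ is \emph{regular} if $|Y|\le1$ and $|\partial_XY|\le nR^{-1/2}|X|$ for all quadratic $X$. We put $\nabla Y=(\partial_AY/n)_{|A|=2}$. The \emph{pieces} of $Y$ are its parts with a fixed number of creation operators, together with their adjoints.

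\begin{lemma}\label{lem:reg}
Every $Y$ of degree $n\ge4$ with $|Y|\le1$ can be written as $Y=\sum_{a=1}^RX_a\wedge Z_a+Y_0$, with $X_a$ quadratic, $|X_a|,|Z_a|\le1$ and $Y_0$ regular. If $Y'$ is a piece of a regular polynomial, then $\nabla Y'$ is flat.
\end{lemma}

\section{Generating function and main estimate}

\subsection{Main estimate}

For $1\le k\le N/2$ and $t=k/N$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
\binom Nkt^k(1-t)^{N-k}\ge ck^{-1/2}.
\end{equation}
So \eqref{eq:F} already implies $b_k\le C\sqrt k$. To do better we must show that the sum in \eqref{eq:F} cannot be carried by a few values of $k$. We do this by bounding its Fourier transform.

\begin{proposition}\label{prop:main}
For $0<t\le1/2$, $|\varphi|\le1$ and every normalised $\Psi\in\mfH^{\wedge N}$,
\[
\bigg|\sum_{k=0}^N\binom Nkt^k(1-t)^{N-k}b_k\,e^{ik\varphi}\bigg|\le C\exp\big(-(Nt\varphi^2)^c\big).
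\]
\end{proposition}

\begin{corollary}\label{cor:const}
For $1\le k\le N/2$ we have $b_k\le CF_\Psi(k/N)^{1/2}\le C$.
\end{corollary}

\begin{proof}
Take $t=k/N$ and let $G(\varphi)$ be the sum in Proposition~\ref{prop:main}. The integral $\int_{-1}^1(1-|\varphi|)e^{in\varphi}\,d\varphi$ is nonnegative, and equals $1$ for $n=0$. Using \eqref{eq:stirling} and $|G|\le F_\Psi(t)$, we find
\[
ck^{-1/2}b_k\le\int_{-1}^1(1-|\varphi|)e^{-ik\varphi}G(\varphi)\,d\varphi\le F_\Psi(t)^{1/2}\int_{-1}^1|G|^{1/2}\le CF_\Psi(t)^{1/2}k^{-1/2}.\qedhere
\]
\end{proof}

The sum in Proposition~\ref{prop:main} equals $\Phi(\Psi,\Psi;\Psi,\Psi)$, where
\begin{equation}\label{eq:g}
\Phi=\Phi_g,\qquad g=\begin{pmatrix}\alpha&-\beta\\ e^{i\varphi}\beta&\alpha\end{pmatrix}.
\end{equation}
We bound the norm of $\Phi$ in three steps. The phase forces all quadratic observables to be small in a maximiser (Lemma~\ref{lem:quad}). All polynomials of moderate degree are then small (Lemma~\ref{lem:poly}). Finally, repeated use of \eqref{eq:corner} bounds the generating function by a quantity governed by such polynomials (Lemma~\ref{lem:down}).

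\subsection{Quadratic observables}

\begin{lemma}\label{lem:quad}
Let all the vectors below have the same parity.
\begin{enumerate}
\item If $0<t\le1/2$, $|\varphi|\le1$ and $X=X^*$ is quadratic with $|X|\le c\sqrt t\,|\varphi|$, then
\[
|\Phi(\psi_1,\psi_2;\psi_3,\psi_4)|\le C\|e^X\psi_1\|\,\|\psi_2\|\,\|\psi_3\|\,\|\psi_4\| .
\]
\item If $0<t<1$ and $X=X^*$ is quadratic, commutes with $\cN$ and satisfies $|X|\le\alpha\beta/2$, then $\|E_\alpha(\psi,\psi')\|_\HS\le C\|e^X\psi\|\,\|e^{-X}\psi'\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a quadruple $(X_v)$ of self-adjoint quadratics with $|X_v|\le1$ \emph{admissible} if $|\Phi|\le C\prod_v\|e^{X_v}\psi_v\|$ for all $\psi_v$. The constant will be enlarged only a bounded number of times. The zero quadruple is admissible by \eqref{eq:CS}.

\emph{Step 1: midpoints.} Let $(X_v)$ and $(X'_v)$ be admissible, and let the $\psi_v$ be unit vectors. Put $T_v(z)=e^{-(1-z)X_v}e^{-zX_v'}$. For real $w$ we have $\|e^{X_v}T_v(iw)\|=1$, and Lemma~\ref{lem:exp} gives $\|e^{X'_v}T_v(1+iw)\|\le C^{1+|w|}$. By the three-lines theorem, the function
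\[
e^{z^2}\Phi\big(T_1(z)\psi_1,T_2(z)\psi_2;T_3(\bar z)\psi_3,T_4(\bar z)\psi_4\big)
\]
is bounded by $C$ at $z=1/2$. Therefore, for arbitrary $\psi_v$,
\[
|\Phi|\le C\prod_v\|e^{X'_v/2}e^{X_v/2}\psi_v\|\le C\prod_v\|e^{(X_v+X_v')/2}\psi_v\|,
\]
again by Lemma~\ref{lem:exp}. It follows that one eighth of a sum of at most eight admissible quadruples is admissible.

\emph{Step 2: pair operators.} With $W=e^{i\varphi\cN}$, formula \eqref{eq:type} gives
\begin{equation}\label{eq:rep1}
\Phi=\Tr\big[E_\alpha(\psi_2,\psi_4)\,W\,E_\alpha(\psi_1,\psi_3)\big].
\end{equation}
Exchanging the rows of $g$ gives a second representation,
\begin{equation}\label{eq:rep2}
\Phi=\pm\Phi_{\tilde g}(\psi_1,\psi_2;\psi_4,\psi_3),\qquad
\tilde g=\begin{pmatrix}e^{i\varphi}\beta&\alpha\\ \alpha&-\beta\end{pmatrix}
=\begin{pmatrix}\beta&-\alpha\\ e^{-i\varphi}\alpha&\beta\end{pmatrix}\begin{pmatrix}e^{i\varphi}&0\\0&-1\end{pmatrix}.
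\end{equation}
Let $B=\sum_{|I|=2}B_Ic_I$ with $|B|\le1$. From the definition, $BD_K(\psi,\psi')=D_K(B\psi,\psi')$. So for a scalar $K$ of modulus $\alpha$,
\[
e^BE_K(\psi,\psi')=E_K(e^{\beta B}\psi,\psi'),\qquad E_K(\psi,\psi')e^{B^*}=E_K(\psi,e^{\beta B}\psi').
\]
Put $B'=-e^{-2i\varphi}B$. Then $W=e^{B'^*}\big(e^{-B'^*}e^{B'}W\big)e^B$, and the bracket has norm at most $C$ by Lemma~\ref{lem:exp}. Inserting this in \eqref{eq:rep1} and using \eqref{eq:E}, we get
\[
|\Phi|\le C\|e^{\beta B}\psi_1\|\,\|\psi_2\|\,\|\psi_3\|\,\|e^{\beta B'}\psi_4\| .
\]
Lemma~\ref{lem:exp} allows us to replace each exponent by its self-adjoint part.

Write $[\zeta_1,\dots,\zeta_4]$ for the quadruple $(\Re(\zeta_vB))_v$. We have shown that $[\zeta,0,0,-e^{-2i\varphi}\zeta]$ is admissible for $|\zeta|\le\beta$. The same insertion can be made at the other junction of the two factors in \eqref{eq:rep1}. It can also be made at the two junctions in \eqref{eq:type} for $\tilde g$, with $\alpha\ge\beta$ in place of $\beta$. The operator at these three junctions is $1$ or $(-1)^\cN$, and it commutes with $B$. Hence
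\[
[0,\zeta',-\zeta',0],\qquad[-\zeta',0,\zeta',0],\qquad[0,-\zeta',0,\zeta']
\]
are admissible for $|\zeta'|\le\beta$. With $\zeta'=e^{-2i\varphi}\zeta$, the four quadruples add up to $[(1-e^{-2i\varphi})\zeta,0,0,0]$. Since $|1-e^{-2i\varphi}|\ge|\varphi|$, Step 1 gives (1) when $X$ is the self-adjoint part of a pair annihilator.

\emph{Step 3: one-body operators.} Let $X=\sum_ix_ic_i^*c_i$ in a suitable basis, with $x_i$ real and $\sum x_i^2\le1$. On Hilbert--Schmidt operators define $L_iE=c_iEc_i^*$, with adjoint $L_i^\dagger E=c_i^*Ec_i$, and put $L=\sum x_iL_i$. The maps $L_i$ have square zero, and maps with different indices commute. For diagonal $z$ we have $\Lambda(\alpha+z)=\sum_I(\prod_{i\in I}z_i)\,c_I^*\alpha^\cN c_I$. Hence, for $|\zeta|\le1$,
\[
e^{\zeta L}E_\alpha(\psi,\psi')=\beta^{\cN/2}D_{\alpha+\beta\zeta x}(\psi,\psi')\beta^{\cN/2}
=E_K\big(\Lambda(r^{1/2})\psi,\Lambda(r^{1/2})\psi'\big),
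\]
where $r$ and $K$ are diagonal, $r_i^2=|\alpha+\beta\zeta x_i|^2+\beta^2$ and $K_i=(\alpha+\beta\zeta x_i)/r_i$. Put $a=\frac12\alpha\beta\Re\zeta$. Then $\frac12\log r_i\le ax_i+x_i^2/4$, so \eqref{eq:E} gives
\[
\|e^{\zeta L}E_\alpha(\psi,\psi')\|_\HS\le C\|e^{aX}\psi\|\,\|e^{aX}\psi'\| .
\]
With $w=e^{-i\varphi}\zeta$, we have for all $E,E'$
\[
\Tr[E'WE]=\Tr\Big[\big(e^{-\bar wL}E'\big)\;e^{\bar wL^\dagger}e^{-wL}\big(We^{\zeta L}E\big)\Big].
\]
The map $e^{\bar wL^\dagger}e^{-wL}$ is the product of the maps $(1+\bar wx_iL_i^\dagger)(1-wx_iL_i)$. Each has norm at most $1+Cx_i^2$, because its linear term is skew-adjoint. Thus \eqref{eq:rep1} yields, with $a'=-\frac12\alpha\beta\Re(e^{-i\varphi}\zeta)$,
\begin{equation}\label{eq:onebody}
|\Phi|\le C\|e^{aX}\psi_1\|\,\|e^{a'X}\psi_2\|\,\|e^{aX}\psi_3\|\,\|e^{a'X}\psi_4\| .
\end{equation}
This holds for all $t$ and $\varphi$. By the factorisation in \eqref{eq:rep2}, it also holds with $\psi_3,\psi_4$ exchanged on the right and $-\varphi$ in place of $\varphi$. For $\varphi=0$, this second version and \eqref{eq:E} give (2).

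Now choose $\zeta$ so that one of $a,a'$ vanishes. For $|\theta|\le\frac12\alpha\beta|\sin\varphi|$, we find that $\theta X$ times any of
\[
(1,0,1,0),\qquad(1,0,0,1),\qquad(0,1,1,0)
\]
is admissible. So is $\theta X(1,1,-1,-1)$, since $\Lambda(g)$ commutes with $e^{\theta X}\otimes e^{\theta X}$. Moreover
\[
2(1,0,1,0)+(1,0,0,1)-(0,1,1,0)+(1,1,-1,-1)=(4,0,0,0).
\]
So Step 1 gives (1) for one-body $X$. One more midpoint combines this with Step 2.
\end{proof}

\subsection{Polynomials of higher degree}

A column maps a vector $\phi$ to the family $(Y_A\phi)_A$. We therefore allow vectors in $\mathbb C^D\otimes\cF(\mfH)$. Polynomials act componentwise, and each column adds an index. A \emph{word} is a product of polynomials and columns, which we call its \emph{letters}. If the letters are given weights, $\wt(w)$ denotes the product of the weights in the word $w$.

\begin{lemma}\label{lem:bell}
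Let $\phi$ contain at most $2N$ particles and let $1\le n\le\min\{N,\lambda^2\}$. Suppose that $\|Z\phi\|\le\lambda^{\deg Z}|Z|$ whenever $\deg Z<n$. Let $Y$ have degree $n$ and $|Y|\le1$. If $n$ is odd, then $\|Y\phi\|^2\le2n\lambda^{2n-2}$. If $n$ is even, then
\[
\|Y\phi\|^2\le Cn^4N\Big(\max_{Y'}\|(\nabla Y')\phi\|^2+n\lambda^{2n-6}\Big)\le Cn^4N\lambda^{2n-4},
\]
where $Y'$ runs over the pieces of $Y$.
\end{lemma}

\begin{proof}
Put $G_r(Y)=\sum_{|A|=r}\|(\partial_AY)\phi\|^2$. By \eqref{eq:der}, $G_r(Y)\le\binom nr\lambda^{2n-2r}$ for $r\ge1$. Lemma~\ref{lem:comm}, applied to $Y^*$ and $Y$, gives
\begin{equation}\label{eq:bell}
\big|\|Y\phi\|^2-(-1)^n\|Y^*\phi\|^2\big|\le\sum_{r\ge1}G_r(Y).
\end{equation}
This proves the odd case.

Let $n$ be even and let $Y'$ be a piece of $Y$. Its first derivatives are odd, so \eqref{eq:bell} gives
\[
G_1(Y')\le\sum_{r\ge2}rG_r(Y')\le2n^2\|(\nabla Y')\phi\|^2+Cn^3\lambda^{2n-6}.
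\]
If $Y'$ has $a\ge1$ creation operators, then $aY'=\sum_ic_i^*\,\partial_{c_i^*}Y'$. The vector $\chi=Y'\phi$ satisfies $\sum_i\|c_i\chi\|^2\le3N\|\chi\|^2$, so the Cauchy--Schwarz inequality gives $\|\chi\|^2\le3NG_1(Y')$. If $a=0$, use \eqref{eq:bell} to pass to $Y'^*$. It remains to add the $n+1$ parts of $Y$.
\end{proof}

By induction on $n$, Lemma~\ref{lem:bell} shows that on vectors with at most $2N$ particles
\begin{equation}\label{eq:apriori}
\|Y\phi\|\le(C_0lN^{1/4})^n\,|Y|\,\|\phi\|\qquad(n=\deg Y\le l\le N),
\end{equation}
for a universal $C_0$. The next lemma gives a gain for flat columns.

\begin{lemma}\label{lem:column}
Let $\bY$ be a flat column of even degree $2\le n\le\lambda^2$, and let $R^{-1/2}\le\kappa\le1$. Give $\bY$ the weight $\kappa\lambda^n$, and give a polynomial $Z$ of degree at most $n$ the weight $\lambda^{\deg Z}|Z|$. Suppose that $\|w\phi\|\le2\wt(w)$ for all words with at most $R+4$ such letters. Put $u_p=\|\bY^p\phi\|/(\kappa\lambda^n)^p$ and $\delta=CR^3n\lambda^{-2}$. Then
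\[
u_{p+1}^4\le u_p^2(u_{p+2}^2+\delta)\quad(0\le p\le R-2),\qquad u_R\le2\Big(\frac{2e}{\kappa^2R}\Big)^{R/2}+\delta .
\]
\end{lemma}

\begin{proof}
Let $\xi=\bY^p\phi$. Then $\|\bY\xi\|^4\le\|\xi\|^2\|\sum_AY_A^*Y_A\xi\|^2$, and
\[
\Big\|\sum_AY_A^*Y_A\xi\Big\|^2=\|\bY^2\xi\|^2+\sum_{A,A'}\big\langle\xi,Y_A^*[Y_A,Y_{A'}^*Y_{A'}]\xi\big\rangle .
\]
By Lemma~\ref{lem:comm} and the hypothesis, the last sum is at most $Cn\lambda^{4n-2}(\kappa\lambda^n)^{2p}$ in modulus. This gives the first inequality.

In the same way, exchanging two adjacent indices of $\bY^R\phi$ changes this vector by at most $CnR\lambda^{-2}(\kappa\lambda^n)^R$. So it lies within $\delta(\kappa\lambda^n)^R$ of its symmetrisation $\chi$. Let $(z_A)$ be independent standard complex Gaussians, and put $Y(z)=\sum z_AY_A$. The operator $\E|z\rangle\langle z|^{\otimes R}/R!$ is the projection onto symmetric tensors. Hence
\[
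\|\chi\|^2=\frac{\E\|Y(z)^R\phi\|^2}{R!}\le4\lambda^{2nR}\,\frac{\E|Y(z)|^{2R}}{R!}\le4\lambda^{2nR}\Big(\frac2R\Big)^R\,\E\, e^{R|Y(z)|^2/2}.
\]
The last expectation equals $\det(1-R\sigma/2)^{-1}$, which is at most $e^R$ by flatness.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $l$ be an integer larger than a universal constant, let $N\ge l^{200}$, and let $\psi\in\mfH^{\wedge N}$ be normalised. Suppose that $\|e^X\psi\|\le\Theta$ for all self-adjoint quadratic $X$ with $|X|^2\le l^{200}/N$. Then every $Y$ of degree $n\le l$ satisfies
\[
\|Y\psi\|\le8\Theta\,(N/l)^{n/4}|Y| .
\]
\end{lemma}

\begin{proof}
Put $\lambda=(N/l)^{1/4}$, $R=l^6$ and $\kappa=10R^{-1/2}$. We use three kinds of letters:
\begin{itemize}
\item quadratics $X$ with $|X|=1$, of weight $R^{-2}\lambda^2$;
\item polynomials $Y$ with $|Y|=1$ and degree $1\le n\le l$, $n\ne2$, of weight $\lambda^n$;
\item flat columns of even degree $2\le n\le l$, of weight $\kappa\lambda^n$.
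\end{itemize}
Among words of total degree $q\le N$, choose $w$ to maximise
\[
\frac{\|w\psi\|}{\wt(w)\exp(q^2/R^4)} .
\]
The maximum $\mathfrak m$ exists by compactness, and the empty word shows that $\mathfrak m\ge1$. It suffices to prove that $\mathfrak m\le4\Theta$.

By \eqref{eq:apriori}, $\|w\psi\|\le e^{lq}\wt(w)$. Hence $q\le lR^4\le R^5$. By Lemma~\ref{lem:comm} and maximality, exchanging two adjacent letters in any rearrangement of $w$ changes the resulting vector by at most $2lR^4\lambda^{-2}\|w\psi\|$, up to a sign and the order of the indices. Since $2lR^{14}\lambda^{-2}\le1/R$, any rearrangement changes $w\psi$ in this sense by at most $\|w\psi\|/R$.

\emph{All letters of $w$ are of the first kind.} Suppose not, and rearrange $w$ as $Yw'$ with $Y$ of the second or third kind. Let $q'$ be the degree of $w'$, and put
\[
\phi=\frac{w'\psi}{\mathfrak m\wt(w')\exp(q'^2/R^4)},\qquad\tilde\lambda=\lambda\exp(2q'/R^4)\ge\lambda .
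\]
Let $\widetilde\wt$ be the weight with $\tilde\lambda$ in place of $\lambda$. For all words $v$ with at most $R+4$ letters, maximality gives
\begin{equation}\label{eq:sat}
\|\phi\|\le1,\qquad\|v\phi\|\le2\,\widetilde\wt(v),\qquad\|Y\phi\|\ge(1-1/R)\,\widetilde\wt(Y).
\end{equation}
We obtain a contradiction in each of three cases.

If $Y$ is an odd polynomial, Lemma~\ref{lem:bell} gives $\|Y\phi\|^2\le8l\lambda^{-2}\tilde\lambda^{2n}$. This contradicts \eqref{eq:sat}.

If $Y$ is a column, Lemma~\ref{lem:column} applies with $u_0\le1$, $u_1\ge1-1/R$ and $\delta\le e^{-4}R^{-2}$. The ratios $\rho_p=u_{p+1}^2/u_p^2$ satisfy $\rho_0\ge1-2/R$ and $\rho_{p+1}\ge\rho_p-\delta/u_{p+1}^2$. By induction, $\rho_p\ge1-3/R$ and $u_{p+1}^2\ge(1-3/R)^{p+1}\ge e^{-4}$ for $p<R$. This contradicts $u_R\le2\cdot4^{-R}+\delta$.

If $Y$ is a polynomial of even degree $n\ge4$, decompose it by Lemma~\ref{lem:reg}. By \eqref{eq:wick}, \eqref{eq:der} and \eqref{eq:sat},
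\[
\sum_{a=1}^R\|(X_a\wedge Z_a)\phi\|\le CR\,(R^{-2}+l\lambda^{-2})\,\tilde\lambda^n .
\]
For the pieces $Y'$ of $Y_0$, the columns $\nabla Y'$ are letters of the third kind. So Lemma~\ref{lem:bell} gives
\[
\|Y_0\phi\|^2\le Cl^4N(R^{-1}+l\lambda^{-2})\tilde\lambda^{2n-4}\le Cl^{-1}\tilde\lambda^{2n}.
\]
For large $l$, these two bounds contradict \eqref{eq:sat}.

\emph{Conclusion.} We have $w=X_1\cdots X_p$ with $X_i$ quadratic and $p\le l^{30}$. Let $w_s$ be the symmetrised product, so that $\|w\psi\|\le2\|w_s\psi\|$. For self-adjoint quadratic $X$, the hypothesis gives $\|X^p\psi\|\le2\Theta\,p!\,(|X|\sqrt N\,l^{-100})^p$. Split each $X_i$ into its real and imaginary parts. The symmetrised product of $X'_1,\dots,X'_p$ is the average of $\frac1{p!}\eps_1\cdots\eps_p(\sum\eps_iX'_i)^p$ over all signs $\eps_i$. Therefore
\[
\|w_s\psi\|\le2\Theta\big(2p\sqrt N\,l^{-100}\big)^p\le2\Theta\wt(w),
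\]
and $\mathfrak m\le4\Theta$.
\end{proof}

\subsection{Lowering the order}

\begin{lemma}\label{lem:down}
Let $0<s\le1/2$ and $0<u_0\le2^{-500}$. There are $u\in[u_0^{1+1/500},u_0]$, $O\in SO(2)$ and $1\le q\le C\log^2(1/u_0)$ such that
\[
F_\Psi(s)^q\le\nu\big(\sqrt{1-su}\;O\big).
\]
\end{lemma}

\begin{proof}
In this proof $\alpha=\sqrt{1-s}$ and $\beta=\sqrt s$. For $0\le u\le1$, put
\[
K_u=\begin{pmatrix}\alpha&-\beta\sqrt u\\ \beta\sqrt u&\alpha\end{pmatrix},\qquad f(u)=\nu(K_u).
\]
With $u_1=\alpha^2/(1+\alpha^2)\in[1/3,1/2]$, we claim that
\begin{equation}\label{eq:moves}
F_\Psi(s)^4\le f(u_1),\qquad f(u)^2\le f(1-u),\qquad f(u)^4\le f(u^2).
\end{equation}

Define $H$ on $\mfH^{\wedge N}$ by $\langle\chi',H\chi\rangle=\Phi_{O_s}(\chi,\Psi;\chi',\Psi)$. It is self-adjoint by \eqref{eq:type}. Let $h\in SO(3)$ be $O_s$ in the coordinates $(1,2)$ followed by $O_s$ in the coordinates $(1,3)$. Then $\langle h\rangle=\langle\Psi,H^2\Psi\rangle\ge F_\Psi(s)^2$. The principal submatrix of $h$ on $\{2,3\}$ is $K=\left(\begin{smallmatrix}\alpha&0\\-\beta^2&\alpha\end{smallmatrix}\right)$. It satisfies $1-K^*K=vv^T$ and $1-KK^*=v'v'^T$, with $v=\beta(\alpha,1)^T$ and $v'=\beta(1,\alpha)^T$. So the principal submatrix of $J(K)$ on $\{1,4\}$ is $K_{u_1}$. By \eqref{eq:corner}, $F_\Psi(s)^4\le\nu(K)^2\le f(u_1)$.

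The principal submatrix of $J(K_u)$ on $\{1,3\}$ is $K_{1-u}$. This gives the second inequality. Let $K'$ be the principal submatrix of $J(K_u)$ on $\{1,2,3\}$. Then
\[
1-K'^*K'=1-K'K'^*=\beta^2zz^T,\qquad z=(0,-\sqrt{1-u},\sqrt u)^T .
\]
So the principal submatrix of $J(K')$ on $\{3,6\}$ is $K_{u^2}$, and $f(u)^4\le\nu(K')^2\le f(u^2)$. This proves \eqref{eq:moves}. In particular $f(u)^{16}\le f(2u-u^2)$.

Choose $n\ge0$ so that $x=u_0^{2^{-n}}\in[2^{-1000},2^{-500}]$. Starting from $u_1$, square until the value is below $2^{-1000}$. Then apply $u\mapsto2u-u^2$ for as long as the result stays at most $x$. After a bounded number of steps we reach a point of $[x/2,x]$. Squaring $n$ more times, we reach a point $u$ with
\[
u_0\ge u\ge2^{-2^n}u_0\ge u_0^{1+1/500}.
\]
Finally, pass to $1-u$. The total exponent is at most $C4^n\le C\log^2(1/u_0)$, and $K_{1-u}$ is $\sqrt{1-su}$ times a rotation.
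\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

\begin{proof}
Let $\mu\le1$ be the norm of $\Phi$ on $(\mfH^{\wedge N})^4$. We may assume that $\mu>0$ and that $Nt\varphi^2$ is large. Choose unit vectors with $\Phi(\psi,\psi_2;\psi_3,\psi_4)=\mu$. Maximality and conservation of the particle number give $\Phi(\chi,\psi_2;\psi_3,\psi_4)=\mu\langle\psi,\chi\rangle$ for all $\chi$ in Fock space. Taking $\chi=e^{2X}\psi$ and applying Lemma~\ref{lem:quad}(1) to $-X$, we obtain
\begin{equation}\label{eq:subexp}
\|e^X\psi\|\le\Theta:=C/\mu\qquad(X=X^*\text{ quadratic},\ |X|^2\le ct\varphi^2).
\end{equation}

Define $s\le1/2$ by $s(1-s)=t(1-t)\sin^2(\varphi/2)$, so that $ct\varphi^2\le s\le t\varphi^2$. For $g$ as in \eqref{eq:g}, both $g^*g$ and $gg^*$ have unit diagonal and off-diagonal entries of modulus $2\sqrt{s(1-s)}$. Hence $|g|$ and $|g^*|$ are of type $s$. The polar decomposition and \eqref{eq:CS} give
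\begin{equation}\label{eq:muF}
\mu^2\le\Phi_{|g|}(\psi,\psi_2;\psi,\psi_2)\,\Phi_{|g^*|}(\psi_3,\psi_4;\psi_3,\psi_4)\le F_\psi(s)^{1/2}.
\end{equation}

Put $\omega=Ns$, and apply Lemma~\ref{lem:down} to $\psi$ with $u_0=\omega^{-1+1/250}$. Then $m=Nsu$ lies in $[\omega^{1/500},\omega^{1/250}]$. Let $\Omega=\psi\otimes\psi$, and let $D^{(r)}$ be the $r$-particle block of $D_O(\Omega,\Omega)$. For $0\le x\le1$,
\begin{equation}\label{eq:blocks}
\nu\big(\sqrt{1-x}\,O\big)^2=\sum_{r=0}^{2N}x^r(1-x)^{2N-r}\|D^{(r)}\|_\HS^2\le1 .
\end{equation}
We estimate this sum at $x=su=m/N\le1/4$.

Let $l=\lceil20m\rceil$. For large $\omega$ we have $l^{200}\le c\omega$, so \eqref{eq:subexp} allows us to use Lemma~\ref{lem:poly}. The entries of $D^{(r)}$ have the form $\langle\Lambda(O)^*\Omega,Y\Omega\rangle$, where $Y$ runs over an orthonormal family of polynomials of degree $2r$ on the two copies. So $\|D^{(r)}\|_\HS\le\sup_{|Y|=1}\|Y\Omega\|$. On polynomials with a given degree in the first copy, the map $Y\mapsto Y\Omega$ is, up to signs, a tensor product of two maps $Z\mapsto Z\psi$. Therefore
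\[
\|D^{(r)}\|_\HS^2\le(2r+1)(8\Theta)^4(N/l)^r\qquad(2r\le l).
\]
The terms of \eqref{eq:blocks} with $2r\le l$ thus add up to at most $C\Theta^4e^{-m}$. Comparing with \eqref{eq:blocks} at $2x$, the other terms add up to at most $2^{-l/2}(1+2x)^{2N}\le e^{-m}$.

Together with \eqref{eq:muF} and Lemma~\ref{lem:down}, this gives $\mu^{8q}\le C\mu^{-4}e^{-m}$ with $q\le C\log^2\omega$. Hence $\mu\le C\exp(-\omega^{1/600})$.
\end{proof}

\section{Fixed order and states close to a Slater determinant}

For a projection $\Pi$ of rank $N$ on $\mfH$, let $\cK_\Pi=N-\dG(\Pi)$. On $\mfH^{\wedge N}$ this operator counts the particles outside the range of $\Pi$. From now on, limits and the symbol $o(\cdot)$ refer to a fixed free ultrafilter.

\subsection{The limit at fixed order}

\begin{lemma}\label{lem:limit}
Consider a sequence of normalised states $\Psi\in\mfH^{\wedge N}$ with $N\to\infty$, where $\mfH$ may vary. There is a random variable $\tau\in[-1,1]$ such that $\lim b_r=\E\tau^r$ for each $r\ge0$. If $\pi:=\P(|\tau|=1)>0$, then there are projections $\Pi$ of rank $N$ such that
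\[
\lim\|\one(\cK_\Pi\le\eps N)\Psi\|^2\ge\pi\qquad\text{for all }\eps>0 .
\]
\end{lemma}

\begin{proof}
Let $\cP_r$ be the Hilbert space ultraproduct of the spaces of polynomials of degree $2r$. In the ultraproduct of the Fock spaces, take the closed span of the vectors with at most $N+O(1)$ particles. By \eqref{eq:apriori}, each $Y\in\cP_r$ defines there a bounded operator $\tilde Y=\lim N^{-r/2}Y$. By \eqref{eq:wick}, $\tilde Y\tilde Z=\widetilde{Y\wedge Z}$. So these operators generate a commutative unital $C^*$-algebra, and the states $\Psi$ define a probability measure on its characters $\chi$.

Let $Y$ be regular of degree $2r\ge4$. Apply Lemma~\ref{lem:column} to the columns $\nabla Y'$ and a unit vector $\phi$, with $\kappa=1$ and $\lambda=2rC_0N^{1/4}$. In the limit $\delta=0$, so $u_1^R\le u_R$ and $u_1\le CR^{-1/2}$. Lemma~\ref{lem:bell} then gives
\begin{equation}\label{eq:regsmall}
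\|\tilde Y\|\le C_rR^{-1/2}.
\end{equation}

Each character determines a self-adjoint $\Xi\in\cP_1$ through $\chi(\tilde X)=\langle\Xi,X\rangle$. We claim that
\begin{equation}\label{eq:char}
\chi(\tilde Y)=\langle\Xi^{\wedge r},Y\rangle/r!=\partial_\Xi^rY/r!\qquad(Y\in\cP_r).
\end{equation}
Linear polynomials satisfy $\|U\|\le\sqrt2|U|$, so $\Xi$ is orthogonal to all products $U\wedge V$ of two of them. Thus the coefficient matrix of $\Xi$ tends to zero in operator norm. By the singular value decomposition and \eqref{eq:der}, the cross term in the Leibniz rule for $\partial_\Xi$ then vanishes. So $\partial_\Xi$ is a derivation, and both sides of \eqref{eq:char} are multiplicative. They agree for $r=1$, and both are $O(R^{-1/2})$ on regular polynomials by \eqref{eq:regsmall}. Lemma~\ref{lem:reg} and induction on $r$ now give \eqref{eq:char}, on letting $R\to\infty$.

The norm of $\Xi$ is bounded. So in an orthonormal basis of $\cP_1$, only countably many coordinates of $\Xi$ have positive second moment. The others vanish on the support of the measure, by continuity. Thus $\Xi$ is a random element of a separable Hilbert space. Let $\Xi'$ be an independent copy and put $\tau=\langle\Xi,\Xi'\rangle$.

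The functional $Y\mapsto\E\chi(\tilde Y)$ on $\cP_r$ has norm $\lim N^{-r/2}\|\Gamma^{(r)}\|_\HS$. By \eqref{eq:char} and multiplicativity,
\[
\lim b_r=r!\,\big|\E\,\Xi^{\wedge r}/r!\big|^2=\E\tau^r .
\]
These moments are bounded by Corollary~\ref{cor:const}. Hence $|\tau|\le1$, and therefore $|\Xi|\le1$, almost surely.

If $\pi>0$, there is a unit vector $X$ with $\P(\Xi=\pm X)\ge\pi$. We choose its sign so that $X$ is an atom. The law of $\Xi$ is invariant under conjugation by $e^{i\theta\cN}$. So an atom has a finite orbit and is fixed. Hence $X=\dG(K)$ with $K=K^*$ and $\|K\|_\HS=1$.

The spectral distribution of $N^{-1/2}\dG(K)$ in $\Psi$ converges to the law of $\langle\Xi,X\rangle$, which has an atom at $1$. The largest eigenvalue of $\dG(K)$ on $\mfH^{\wedge N}$ is $\Tr K\Pi$ for some projection $\Pi$ of rank $N$. Therefore $\lim N^{-1/2}\Tr K\Pi\ge1$, which means that $\|K-N^{-1/2}\Pi\|_\HS\to0$. So $\tilde X=\lim(1-\cK_\Pi/N)\ge0$. In particular $-X$ is not an atom, and the limiting law of $\cK_\Pi/N$ has mass at least $\pi$ at $0$.
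\end{proof}

\subsection{States with few excitations}

\begin{lemma}\label{lem:local}
Let $0<\eps\le c$ and $1\le k\le N/2$. Let $\Pi$ be a projection of rank $N$ and put $\cK=\cK_\Pi$. If $\Psi$ is normalised and $\Psi=\one(\cK\le\eps N)\Psi$, then
\[
b_k\le1-(1-C\eps)(1-b_1)+C\eps\,\langle\Psi,\cK\Psi\rangle/N .
\]
\end{lemma}

\begin{proof}
Let $c_i,c'_i$ be the annihilation operators of the two copies, in a basis adapted to $\Pi$. For all complex $\theta$,
\[
F_\Psi(\sin^2\theta)=\langle\Psi\otimes\Psi,e^{\theta G}\,\Psi\otimes\Psi\rangle,\qquad G=\sum_i(c_i'^*c_i-c_i^*c_i').
\]
The operator $G$ is unchanged if we exchange particles and holes in the range of $\Pi$ in both copies. We may therefore replace $\Psi$ by its particle--hole transform, an even vector in which $\cN$ has the distribution of $2\cK$. For imaginary $\theta$ with $\sin^2\theta=-z<0$, the rotation by $\theta$ is $\sqrt{1+2z}$ times a matrix of type $z/(1+2z)$. With $\eta=\langle\Psi,\cK\Psi\rangle/N$, we deduce from \eqref{eq:spin}, \eqref{eq:CS} and convexity that
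\[
\sum_{r\ge0}z^r\,\E\binom jr\binom{j+r}r=F_\Psi(-z)\le\langle\Psi,(1+2z)^\cK\Psi\rangle^2\le1+e^{4z\eps N}\eta/\eps .
\]
Letting $z\to\infty$ in the first inequality shows that $j\le2\eps N$.

Fix $r\ge2$. If $j<r$, then $y\le2\eps r$. If $j\ge r$, then $\binom jr\binom{j+r}r\ge(Ny/r^2)^r$. Taking $z=r/(\eps N)$, we conclude that
\[
\E y^r\le(2\eps r)^{r-1}\E y+(e^4r)^r\eps^{r-1}\eta .
\]
For small $\eps$, summing the exponential series gives $\E[y^2e^{Cy}]\le C'\eps(\E y+\eta)$. Now use \eqref{eq:hahn}, Lemma~\ref{lem:hahn} and $\E y=1-b_1$.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{th:main}}\label{sec:end}

\begin{proof}
We now allow $\mfH$ to be infinite-dimensional. Corollary~\ref{cor:const} and Lemmas~\ref{lem:quad}(2), \ref{lem:limit} and \ref{lem:local} carry over to $N$-particle states by approximation from finite-dimensional subspaces. Part (2) is then Corollary~\ref{cor:const}, together with $b_k=b_{N-k}$.

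Suppose that part (1) is false. If \eqref{eq:conj} fails for some $(N,k)$, it fails in finite dimension, where $b_k$ has a maximiser. If \eqref{eq:conj} holds, every state with $b_k=1$ is a maximiser. So there is a sequence with $N\to\infty$ and $1\le k\le N/2$ of maximisers $\Psi$ of $b_k$ that are not Slater determinants. Write $b=b_k(\Psi)\in[1,C]$. Along the ultrafilter, $k$ is constant or tends to infinity.

Let $M_\psi$ be the matrix with entries $\langle e_I\wedge e_J,\psi\rangle$, where $|I|=k$ and $|J|=N-k$. Put
\[
T(\psi_1,\psi_2;\psi_3,\psi_4)=\binom Nk^{-1}\Tr\big[M_{\psi_1}M_{\psi_3}^*M_{\psi_2}M_{\psi_4}^*\big].
\]
On the diagonal $T$ equals $b_k$, so H\"older's inequality shows that it has norm $b$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
T(\chi,\Psi;\Psi,\Psi)=b\,\langle\Psi,\chi\rangle .
\end{equation}

\emph{Step 1: in Lemma~\ref{lem:limit} we have $\pi>0$.} If $k$ is constant, then $\E\tau^k=\lim b\ge1$. So $\pi=1$ and $b\to1$.

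Suppose that $k\to\infty$. Corollary~\ref{cor:const} gives $F_\Psi(k/N)\ge c$. By \eqref{eq:spin} and Lemma~\ref{lem:hahn}, $\P(y\le C/k)\ge c/2$. So the limit in law $y_\infty$ of $y$ has an atom at $0$. The function $h(x)=\max\{1-x,-Cx^{-1/4}\}$ is bounded and continuous, with $h(0)=1$ and $h(\infty)=0$. For fixed $a>0$, equation \eqref{eq:F}, the bound $b_r\le C$ and Lemma~\ref{lem:hahn} give
\[
\E\,e^{-a(1-\tau)}=\lim F_\Psi(a/N)\ge\E\,h(ay_\infty).
\]
Letting $a\to\infty$, we get $\P(\tau=1)\ge\P(y_\infty=0)>0$.

\emph{Step 2: concentration.} For a projection $\Pi$ of rank $N$, put $\cK=\cK_\Pi$ and $p(\eps)=\|\one(\cK\ge\eps N)\Psi\|^2$. If $k\to\infty$, we claim that for every choice of $\Pi$ and every fixed $\eps>0$,
\begin{equation}\label{eq:tail}
p(2\eps)^{1/2}\le p(\eps)+o(1)\,p(\eps)^{1/2}.
\end{equation}
Let $\psi,\psi'$ be unit vectors with $\cK\ge2\eps N$ on $\psi$ and $\cK<\eps N$ on $\psi'$. The matrices $M_\psi M_{\psi'}^*$ and $(M_{\psi'}^*M_\psi)^T$ are the blocks of $D_1(\psi,\psi')$ of orders $k$ and $N-k$. Apply Lemma~\ref{lem:quad}(2) with $t=k/N$ and with $t=1-k/N$, taking $X=\frac12\alpha\beta N^{-1/2}\dG(\Pi)$. With \eqref{eq:stirling}, this gives
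\begin{equation}\label{eq:offdiag}
\|M_\psi M_{\psi'}^*\|_\HS+\|M_{\psi'}^*M_\psi\|_\HS\le Ck^{1/4}e^{-c\eps\sqrt k}\binom Nk^{1/2}.
\end{equation}

Take $\chi=\one(\cK\ge2\eps N)\Psi$ in \eqref{eq:EL}, so that the right-hand side is $b\,p(2\eps)$. Split the last two arguments into a high part, where $\cK\ge\eps N$, and a low part. The term with two high parts is at most $b\,p(2\eps)^{1/2}p(\eps)$. By \eqref{eq:offdiag}, the mixed terms are $o(1)\,p(2\eps)^{1/2}p(\eps)^{1/2}$. Finally, $T$ is invariant when $e^{i\theta\cK}$ is applied to all four arguments. On eigenvectors of $\cK$ it therefore vanishes unless the first two eigenvalues have the same sum as the last two. So the term with two low parts is zero, and \eqref{eq:tail} follows.

Take $\Pi$ from Lemma~\ref{lem:limit}. Then $\lim p(\eps)\le1-\pi$ for all $\eps>0$. If $k$ is constant, this limit is zero. If $k\to\infty$, iterating \eqref{eq:tail} gives $\lim p(\eps)\le(1-\pi)^{2^n}$ for all $n$, so it is again zero. In both cases
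\[
\eta:=\langle\Psi,\cK\Psi\rangle/N\to0 .
\]
Now replace $\Pi$ by a projection onto $N$ eigenvectors of $\Gamma^{(1)}$ with the largest eigenvalues. This can only decrease $\eta$. Since $0\le\Gamma^{(1)}\le1$ and $\Tr\Gamma^{(1)}=N$, we have $\Tr[(\Gamma^{(1)})^2]\le\Tr[\Pi\Gamma^{(1)}]$. Hence
\begin{equation}\label{eq:eta}
1-b_1(\Psi)\ge\eta>0,
\end{equation}
where $\eta>0$ because $\Psi$ is not a Slater determinant.

\emph{Step 3: $p(\eps)=o(\eta)$ for every fixed $\eps>0$.} By Markov's inequality $p(\eps)\le\eta/\eps$, so it is enough to show that $p(2\eps)\le o(1)\,p(\eps)$. If $k\to\infty$, this follows from \eqref{eq:tail}.

If $k$ is constant, consider on $\mfH^{\wedge N}$ the operators
\[
H=\binom Nk^{-1}\sum_{|I|=|J|=k}\Gamma^{(k)}_{IJ}\,c_I^*c_J,\qquad H_0=\binom Nk^{-1}\binom{N-\cK}k\le1-\frac\cK N .
\]
The second is obtained from the first by replacing $\Gamma^{(k)}$ with $\Pi^{\wedge k}$. By \eqref{eq:EL}, $H\Psi=b\Psi$. Since $b\to1$ and $\eta\to0$,
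\[
\|H-H_0\|^2\le b\binom Nk^{-1}\|\Gamma^{(k)}-\Pi^{\wedge k}\|_\HS^2=b\,\big(b-2\langle\Psi,H_0\Psi\rangle+1\big)\to0 .
\]
The operator $H$ changes $\cK$ by at most $k\le\eps N$. Therefore
\[
(b-H_0)\one(\cK\ge2\eps N)\Psi=\one(\cK\ge2\eps N)(H-H_0)\one(\cK\ge\eps N)\Psi .
\]
Taking norms gives $2\eps\,p(2\eps)^{1/2}\le o(1)\,p(\eps)^{1/2}$, as required.

\emph{Step 4: contradiction.} Fix a small $\eps$, and let $\Psi'$ be the normalisation of $\one(\cK\le\eps N)\Psi$. By Step 3, $\|\Psi'-\Psi\|^2=o(\eta)$. As $\Psi$ is a critical point and $T$ is bounded,
\[
b_k(\Psi')\ge b-o(\eta)\ge1-o(\eta).
\]
One-body operators change $\cK$ by at most $1$. So the one-particle density matrices of $\Psi$ and $\Psi'$ differ by at most $CNp(\eps/2)$ in trace norm. With \eqref{eq:eta}, this gives $1-b_1(\Psi')\ge\eta-o(\eta)$. Also $\langle\Psi',\cK\Psi'\rangle\le N\eta$. Lemma~\ref{lem:local} now yields
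\[
1-o(\eta)\le b_k(\Psi')\le1-(1-C\eps)\eta+o(\eta).
\]
For small $\eps$ this contradicts $\eta>0$.
\end{proof}

\appendix
\section{Proof of the preliminary results}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
Expanding the exterior powers gives
\[
\Lambda(g)\,\psi_1\otimes\psi_2=\sum_{I,I'}\Lambda(g_{21})e_I\wedge\Lambda(g_{11})c_I\psi_1\wedge\Lambda(g_{12})e_{I'}\wedge\Lambda(g_{22})c_{I'}\psi_2 .
\]
Since $\psi_1$ and $\psi_3$ have the same parity, only terms with $|I|\equiv|I'|\pmod 2$ contribute to $\Phi_g$. For these, exchanging the first and third factors produces the sign $(-1)^{|I'|}$. Taking the inner product with $\psi_3\otimes\psi_4$ gives \eqref{eq:trace}. Since $D_K(\psi,\psi')^*=D_{K^*}(\psi',\psi)$, the case $g=J(K)$ is \eqref{eq:E}.

If $g$ is unitary, the polar decomposition gives partial isometries $U,U'$ with
\[
g_{21}=(1-g_{22}g_{22}^*)^{1/4}U(1-g_{11}^*g_{11})^{1/4},\qquad g_{12}=(1-g_{11}g_{11}^*)^{1/4}U'(1-g_{22}^*g_{22})^{1/4}.
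\]
So $\Phi_g=\Tr[\Lambda(U)E_{g_{11}}\Lambda(-U')E_{g_{22}}]$, and \eqref{eq:CS} is the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hahn}]
The first two bounds follow from the classical inequalities $|P_j|\le1$ and $|P_j'|\le j(j+1)/2$ on $[-1,1]$, and $|P_j(\cos\theta)|\le(j\sin\theta)^{-1/2}$ for $0<\theta<\pi$; see \cite[Chapter 7]{Sze}.

By \eqref{eq:hahn}, $Q_j(k)\le1-ky+\sum_{r\ge2}(ky)^r/r!^2$. This proves the third bound for $k$ below any fixed $k_0$. For $k\ge k_0$ we use that the Legendre polynomials are eigenfunctions of the Bernstein--Durrmeyer operator \cite{Der}. Explicitly, if $\mathsf t$ has the density $(N+1)\binom Nkt^k(1-t)^{N-k}$ on $[0,1]$, then for fixed $j$
\[
Q_j(k)=\bigg(\prod_{i=1}^j\frac{N+1+i}{N+1-i}\bigg)\E\,P_j(1-2\mathsf t).
\]
The product is at most $e^{2y}$ if $j\le N/2$, and is always at most $\binom{2N+1}N$. So it is at most $e^{C_1y}$ for a universal $C_1$.

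Put $a_r=4^{-r}\binom{2r}r$. Then $P_j(\cos\theta)=\sum_{r=0}^ja_ra_{j-r}\cos((j-2r)\theta)$ \cite[Section 4.9]{Sze}, and $a_ra_{j-r}\ge c/(j+1)$. For $0<\theta\le2\pi/3$ it follows that
\[
1-P_j(\cos\theta)\ge c\Big(1-\frac{\sin((j+1)\theta)}{(j+1)\sin\theta}\Big)\ge c\min\{1,j^2\theta^2\}.
\]
For large $k_0$, Chebyshev's inequality shows that $\mathsf t\in[k/(2N),3/4]$ with probability at least $1/2$. Therefore $Q_j(k)\le e^{C_1y}(1-c\min\{1,ky\})$. Take $k_0\ge(C_1+1)/c$. If $y\le1/k_0$, we get $Q_j(k)\le e^{-y}\le1-y+y^2$. If $y>1/k_0$, we get $Q_j(k)\le e^{C_1y}\le1-y+Cy^2e^{C_1y}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
On the graded tensor square of the exterior algebra, the contractions $\partial_a\otimes\partial_{a^*}$, with $a$ a generator, commute and have square zero. By Wick's theorem, $YZ$ is obtained by applying $e^{\mathcal C}$ to $Y\otimes Z$ and taking the exterior product. Here $\mathcal C$ is a signed sum of the contractions in which $a$ is an annihilation operator. The product $(-1)^{nn'}ZY$ is obtained in the same way from a signed sum $\mathcal C'$ of those in which $a$ is a creation operator. Hence $(-1)^{nn'}ZY$ is obtained by applying $e^{\mathcal C'-\mathcal C}$ to $Y\otimes Z$ and taking the operator product. Expanding the exponential gives the identity.

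By \eqref{eq:der} and the Cauchy--Schwarz inequality, the sum in the second claim is at most $((1+\lambda^{-2})^l-1)|Y||Z|\le2l\lambda^{-2}|Y||Z|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Let $Z,Z'$ be quadratic. Linear polynomials satisfy $\|U\|\le\sqrt2|U|$, so Lemma~\ref{lem:comm} gives $\|[Z,Z']\|\le C|Z||Z'|$. By \eqref{eq:wick}, $[Z,Z']$ is a scalar plus a quadratic $Z''$ with $|Z''|\le C|Z||Z'|$. Now sum the commutator series. For bounded $|Z|$ and $|Z'|$, the operator $e^ZZ'e^{-Z}-Z'$ has norm at most $C$, and is a scalar plus a quadratic with coefficient norm at most $C$.

Hence $G(x)=e^{xZ_1}e^{xZ_2}e^{xZ_3}$ satisfies $G'=(Z_1+Z_2+Z_3+V(x))G$, with $\|V(x)\|\le C$ on $[0,1]$. As $Z_1+Z_2+Z_3$ is skew-adjoint, Gr\"onwall's inequality gives $\|G(1)\|\le C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
By \eqref{eq:der} and duality, $|X\wedge Z|\le n|X||Z|$ when $X$ is quadratic and $Z$ has degree $n-2$. If $Y$ is not regular, choose $X$ with $|X|=1$ and $|\partial_XY|^2>n^2/R$, and put $Z=n^{-2}\partial_XY$. Then $|Z|\le1$ and
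\[
|Y-X\wedge Z|^2\le|Y|^2-n^{-2}|\partial_XY|^2<|Y|^2-1/R .
\]
After at most $R$ such steps the remainder is regular.

The set of regular polynomials is convex. It is invariant under multiplication by phases, under taking adjoints, and under conjugation by $e^{i\theta\cN}$. The pieces of $Y$ are the Fourier coefficients of $\theta\mapsto e^{i\theta\cN}Ye^{-i\theta\cN}$ and their adjoints. So the pieces of a regular polynomial are regular. Finally, if $Y'$ is regular, the Gram matrix of $\nabla Y'$ has trace at most $1$ by \eqref{eq:der}, and norm $n^{-2}\sup_{|X|=1}|\partial_XY'|^2\le1/R$.
\end{proof}

\end{document}
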